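\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\hats}{\widehat{\sigma}}

\begin{document}

\title[A short proof of the erasing marks theorem]
{A short proof of the erasing marks theorem\\ for permutohedral varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong and Lee decomposed the cohomology of the permutohedral variety into
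permutation modules generated by symmetrized Bia{\l}ynicki-Birula classes, and
so proved Chow's erasing marks conjecture. We give a short proof of their
theorem. We work with the classes of all faces of the permutohedron, which the
symmetric group permutes. One linear relation shows that the summands of a
symmetrized class are congruent to each other modulo faces whose marks lie
further to the right. Hence the symmetrized classes span the cohomology, and a
telescoping sum shows that there are $n!$ of them.
\end{abstract}

\keywords{Permutohedral varieties, Hessenberg varieties, dot action,
permutation modules}
\subjclass[2020]{Primary 14M15; Secondary 05E10, 14M25}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Regular semisimple Hessenberg varieties} are smooth subvarieties of the
flag variety, studied by De Mari, Procesi and Shayman~\cite{DPS}. The symmetric
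group $\Sn$ acts on their ordinary and equivariant
cohomology\footnote{Coefficients are complex, except in
Remark~\ref{rmk:integral}.} by Tymoczko's \emph{dot action}~\cite{Tym}. The
subject of this paper is the \emph{permutohedral variety}
\[
\Hn=\{V_1\subset V_2\subset\dots\subset V_n=\C^n \mid
\dim V_i=i,\ \ SV_i\subset V_{i+1}\text{ for }1\le i<n\},
\]
where $S$ is a diagonal matrix with distinct eigenvalues. By work of
Procesi~\cite{Pro} and Stanley~\cite{Sta}, each $H^{2k}(\Hn)$ is a direct sum of
\emph{permutation modules}
$M^{\mathbf a}=\C[\Sn/(\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_l})]$,
where $\mathbf a=(a_1,\dots,a_l)$ is a composition of $n$.
Stembridge~\cite{Ste} asked for a geometric reason. Chow~\cite{Chow} proposed an
explicit basis permuted by $\Sn$, and Cho, Hong and Lee~\cite{CHL} proved that
it is a basis.

Their theorem requires some notation. Write $[m]=\{1,\dots,m\}$, and let $s_d$
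be the transposition of $d$ and $d+1$. A set of \emph{marks} $D\subset[n-1]$
cuts $[n]$ into intervals, with one cut after each $d\in D$. The permutations
preserving each interval form the Young subgroup $W_D$, and the \emph{erasure}
$e(D)$ is obtained by deleting the marks that end an interval of size one:
\[
W_D=\langle s_d\mid d\in[n-1]\setminus D\rangle,\qquad
e(D)=\{d\in D\mid d\ne1\text{ and }d-1\notin D\}.
\]
For $w\in\Sn$, let $D(w)=\{d\mid w(d)>w(d+1)\}$. Let $T$ be the diagonal torus,
and let $\sigma_w\in H_T^*(\Hn)$ be the class of the closure of the
Bia{\l}ynicki-Birula minus cell of $w$ (see Section~\ref{sec:prelim}). Put
\[
\mathfrak S'_w=wW_{D(w)}w^{-1},\qquad
\mathfrak S_w=wW_{e(D(w))}w^{-1},\qquad
\hats_w=\sum_{v\in\mathfrak S_w/\mathfrak S'_w}v\cdot\sigma_w .
\]
The sum makes sense because $\mathfrak S'_w$ fixes $\sigma_w$
(Lemma~\ref{lem:faces}). Let $\widehat{\mathbf a}(w)$ list the sizes of the
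intervals cut out by $e(D(w))$. Finally, let $\mathcal G_k$ consist of those $w$
with $|D(w)|=k$ for which $\sigma_w$ does not vanish at the longest
permutation~$w_0$. We use one symbol for an equivariant class and its image in
ordinary cohomology.

\begin{thmx}[{Cho--Hong--Lee \cite[Theorem~C and \S5.3]{CHL}}]\label{thm:A}
Let $n\ge1$.
\begin{enumerate}
\item For $w\in\mathcal G_k$, the submodule $M(w)=\C\Sn(\hats_w)$ of
$H^{2k}(\Hn)$ is isomorphic to $M^{\widehat{\mathbf a}(w)}$.
\item For $0\le k\le n-1$, we have
$H^{2k}(\Hn)=\bigoplus_{w\in\mathcal G_k}M(w)$.
\item \textup{(Erasing marks conjecture)} The classes $v\cdot\hats_w$, for
$w\in\bigcup_k\mathcal G_k$ and $v\in\Sn/\mathfrak S_w$, form a basis of
$H_T^*(\Hn)$ over $\C[t_1,\dots,t_n]$.
\end{enumerate}
\end{thmx}

The proof in~\cite{CHL} is carried out in the basis $\{\sigma_w\}$, which $\Sn$
does not permute. It computes the action of the simple reflections on this
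basis, indexes permutations by a family of lattice graphs, proves that certain
coefficients of $\hats_w$ are positive, and constructs further relations along
the graphs. The dimension count comes from the chromatic quasisymmetric function
of a path~\cite{SW}, through the theorem of Brosnan--Chow~\cite{BC} and
Guay-Paquet~\cite{GP}. We know of no other proof of Theorem~\ref{thm:A}.
Lin~\cite{Lin} and Liao~\cite{Liao} later answered Stembridge's question with
other bases, obtained from iterated blow-ups and from Feichtner--Yuzvinsky
monomials respectively; those results do not concern Chow's classes.

We never expand a class in the basis $\{\sigma_w\}$. We use instead the larger
spanning set of all \emph{face classes}, which $\Sn$ does permute. Each translate
of $\hats_w$ is a sum of face classes, and our main observation
(Lemma~\ref{lem:key}) is that its summands are all congruent modulo face classes
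with a larger sum of marks. The translate is therefore congruent to a nonzero
multiple of any one of its summands, and spanning follows at once. The only
results we quote are the standard facts in Section~\ref{sec:prelim}. In
particular, the two theorems of~\cite{CHL} on supports and on simple reflections
for arbitrary Hessenberg functions are neither used nor reproved here.

Several ingredients have earlier sources. The plan of proving spanning by
descending induction on the marks, and then counting, is that
of~\cite[\S6]{CHL}. The description of $\sigma_w$ in Lemma~\ref{lem:faces} is
known; see \cite[\S5.1]{CHL} and~\cite{PS}. The relations of
Lemma~\ref{lem:relation} are the usual linear relations on a toric variety. For
$\Hn$ they appear in the work of Losev and Manin~\cite{LM}, and Dotsenko,
Shadrin and Tamaroff~\cite[Proposition~2.4.2]{DST} treat them by Gr\"obner
bases. A special case, proved by the same telescoping sum, is used
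in~\cite[\S5.2]{CHL}. We include proofs of both lemmas. Our contribution is to
see that these relations, applied to all faces, match the erasing rule directly.

Section~\ref{sec:prelim} lists the background. Section~\ref{sec:faces}
introduces the face classes and reduces Theorem~\ref{thm:A} to a statement about
them, which is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torus action and Bia{\l}ynicki-Birula decompositions}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, with $T$-weights
$t_1,\dots,t_n$. We identify $x\in\Sn$ with the flag
$V_i=\operatorname{span}(e_{x(1)},\dots,e_{x(i)})$, and set
\[
\alpha_d(x)=t_{x(d+1)}-t_{x(d)}\qquad\text{for }d\in[n-1].
\]

\begin{proposition}[\cite{DPS}; see also \cite{Tym}]\label{prop:DPS}
The projective variety $\Hn$ is smooth, irreducible and $T$-stable. Its fixed
point set is $\Sn$, and its tangent weights at $x$ are
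$\alpha_1(x),\dots,\alpha_{n-1}(x)$.
\end{proposition}

\begin{proposition}[\cite{BB1,BB2}]\label{prop:BB}
Let $\C^*$ act with finitely many fixed points on a smooth projective
variety~$Y$. For each fixed point $y$, the \emph{minus cell}
$\{p\in Y\mid\lim_{z\to\infty}z\cdot p=y\}$ is a locally closed affine space
whose dimension is the number of negative weights of $T_yY$. The classes of the
closures of these cells form a $\Z$-basis of $H^*(Y;\Z)$.
\end{proposition}

Let $\C^*$ act on $\Hn$ through
$\lambda(z)=\operatorname{diag}(z^{\lambda_1},\dots,z^{\lambda_n})$, with
integers $\lambda_1>\dots>\lambda_n$; the fixed point set is again $\Sn$. Write
$\Omega_w^\circ$ for the minus cell of $w$, and $\sigma_w\in H_T^*(\Hn)$ for the
class of its closure. The $\sigma_w$ give a basis of $H^*(\Hn)$, so
$\dim H^*(\Hn)=n!$.

\subsection{Equivariant cohomology and the dot action}
Since $\Hn$ has no odd cohomology, the following holds.

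\begin{proposition}[\cite{GKM}]\label{prop:GKM}
The graded $\C[t_1,\dots,t_n]$-module $H_T^*(\Hn)$ is free, and its reduction
modulo $(t_1,\dots,t_n)$ is $H^*(\Hn)$. A class $p\in H_T^*(\Hn)$ is determined
by its restrictions $p(x)\in\C[t_1,\dots,t_n]$ to the fixed points $x\in\Sn$.
\end{proposition}

By the self-intersection formula, the class of a smooth closed $T$-stable
subvariety $X$ restricts at a fixed point $x\in X$ to the product of the normal
weights at $x$. It restricts to $0$ at the other fixed points. The dot
action~\cite{Tym} is
\[
(v\cdot p)(x)=v\bigl(p(v^{-1}x)\bigr),\qquad\text{where }v(t_i)=t_{v(i)},
\]
and it descends to $H^*(\Hn)$.

\section{Face classes of permutohedral varieties}\label{sec:faces}

\subsection{Symmetric group action on the face classes}

\begin{definition}
For $u\in\Sn$ and $D\subset[n-1]$, the \emph{face class} $[u,D]\in H_T^*(\Hn)$
is the class of
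\[
X_{u,D}=\{V_\bullet\in\Hn\mid
V_d=\operatorname{span}(e_{u(1)},\dots,e_{u(d)})\text{ for all }d\in D\}.
\]
Cutting the word $u(1)\cdots u(n)$ after the positions in $D$ gives an ordered
set partition $(B_1,\dots,B_{k+1})$ of $[n]$, where $k=|D|$. For fixed $D$, the
class depends only on this partition, that is, on the coset $uW_D$. We also
write it as $[B_1|\cdots|B_{k+1}]$.
\end{definition}

\begin{lemma}\label{lem:faces}
Let $u,v,w\in\Sn$ and $D\subset[n-1]$.
\begin{enumerate}
\item The class $[u,D]$ has degree $2|D|$. Its value at $x\in\Sn$ is
$\prod_{d\in D}\alpha_d(x)$ if $x\in uW_D$, and $0$ otherwise.
\item $v\cdot[u,D]=[vu,D]$.
\item $\sigma_w=[w,D(w)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The prescribed subspaces $V_d$, $d\in D$, are $S$-stable, with successive
quotients $\C^{B_1},\dots,\C^{B_{k+1}}$. Completing them to a full flag amounts
to choosing a full flag in each quotient. The condition $SV_i\subset V_{i+1}$ is
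automatic for $i\in D$, and for $i\notin D$ it is the same condition in the
relevant quotient. Hence $X_{u,D}\cong\prod_s\mathcal H_{|B_s|}$ equivariantly.
By Proposition~\ref{prop:DPS} for the factors, $X_{u,D}$ is smooth and
irreducible, its fixed point set is $uW_D$, and its tangent weights at $x$ are
the $\alpha_d(x)$ with $d\notin D$. The normal weights are thus the
$\alpha_d(x)$ with $d\in D$.

(2) This follows from (1), since $v(\alpha_d(v^{-1}x))=\alpha_d(x)$.

(3) Put $X=X_{w,D(w)}$. The weight $\alpha_d(w)$ is negative on $\lambda$
exactly when $d\notin D(w)$. By Proposition~\ref{prop:BB} for $\Hn$ and for $X$,
both $\Omega_w^\circ$ and $\Omega_w^\circ\cap X$ have dimension
$n-1-|D(w)|=\dim X$. So $\Omega_w^\circ\cap X$ is dense in each of the
irreducible varieties $\Omega_w^\circ$ and $X$, and
$\overline{\Omega_w^\circ}=X$.
\end{proof}

\subsection{Linear relations}

\begin{lemma}\label{lem:relation}
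Let $B$ be a block of an ordered set partition of $[n]$, and let $i,j\in B$.
Then, in $H^*(\Hn)$,
\begin{equation}\label{eq:relation}
\sum_{i\in A\subsetneq B}[\cdots|A|B\setminus A|\cdots]
=\sum_{j\in A\subsetneq B}[\cdots|A|B\setminus A|\cdots].
\end{equation}
Here the sums are over $A$, and the blocks other than $B$ are left unchanged.
\end{lemma}

\begin{proof}
Regard the two sides as equivariant classes $L_i$ and $L_j$, and put
$\tau=[\cdots|B|\cdots]$. By Proposition~\ref{prop:GKM}, it suffices to check
that $L_i-L_j=(t_j-t_i)\tau$ at each $x\in\Sn$. We use
Lemma~\ref{lem:faces}(1). If $\tau(x)=0$, then every term vanishes at $x$.
Otherwise $B=\{x(p),\dots,x(q)\}$, where $p,\dots,q$ are the positions of the
block. The term of $A$ vanishes at $x$ unless $A=\{x(p),\dots,x(d)\}$ with
$p\le d<q$, and then its value is $\alpha_d(x)\tau(x)$. This set contains $i$
exactly when $d\ge x^{-1}(i)$. Therefore
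\[
L_i(x)=\tau(x)\sum_{d=x^{-1}(i)}^{q-1}\bigl(t_{x(d+1)}-t_{x(d)}\bigr)
=(t_{x(q)}-t_i)\,\tau(x).
\]
Subtract the same formula for $j$.
\end{proof}

\subsection{Permutation module decompositions}
Since $e(D)\subset D$, we have $W_D\subset W_{e(D)}$. Define the
\emph{symmetrized class}
\[
\langle u,D\rangle=\sum_{y\in W_{e(D)}/W_D}[uy,D].
\]
For fixed $D$ it depends only on the coset $uW_{e(D)}$, and
$v\cdot\langle u,D\rangle=\langle vu,D\rangle$ by Lemma~\ref{lem:faces}(2).

\begin{theorem}\label{thm:basis}
The classes $\langle u,D\rangle$, for $D\subset[n-1]$ and $u\in\Sn/W_{e(D)}$,
form a basis of $H^*(\Hn)$.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof}, and first check that this is
Theorem~\ref{thm:A} in different notation.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:faces}, $\sigma_w(w_0)\ne0$ if and only if
$w\in w_0W_{D(w)}$. Given $D$, exactly one element of $w_0W_D$ increases on each
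interval cut out by $D$. Its descent set is $D$, because its values on each
interval exceed those on the next. Hence $w\mapsto D(w)$ is a bijection from
$\mathcal G_k$ to the set of $k$-element subsets of $[n-1]$.

Let $w\in\mathcal G_k$ and $D=D(w)$. By Lemma~\ref{lem:faces},
\[
\hats_w=\sum_{y\in W_{e(D)}/W_D}(wyw^{-1})\cdot[w,D]=\langle w,D\rangle,
\qquad\text{so}\qquad v\cdot\hats_w=\langle vw,D\rangle .
\]
The map $v\mathfrak S_w\mapsto vwW_{e(D)}$ is an isomorphism of $\Sn$-sets
$\Sn/\mathfrak S_w\to\Sn/W_{e(D)}$. Thus the family in (3) is the family in
Theorem~\ref{thm:basis}, and it is a basis of $H^*(\Hn)$. The basis elements
with $D=D(w)$ span $M(w)$ and are permuted like the cosets of $W_{e(D)}$. This
gives (1) and (2). Part (3) follows from Proposition~\ref{prop:GKM} and the
graded Nakayama lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:proof}

In this section all classes lie in $H^*(\Hn)$. Put $\|D\|=\sum_{d\in D}d$, and
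let $F_m$ be the span of the face classes $[u,D]$ with $\|D\|\ge m$. Then
$F_0=H^*(\Hn)$ by Lemma~\ref{lem:faces}(3), and $F_m=0$ for $m>\binom n2$. We
need two lemmas.

\begin{lemma}\label{lem:key}
For all $u\in\Sn$, $D\subset[n-1]$ and $y\in W_{e(D)}$, we have
\[
[uy,D]\equiv[u,D]\pmod{F_{\|D\|+1}}.
\]
\end{lemma}

\begin{proof}
As $u$ is arbitrary, we may assume that $y$ is a generator $s_d$, with
$d\notin e(D)$. If $d\notin D$, the two classes are equal. If
$d\in D\setminus e(D)$, then $d=1$ or $d-1\in D$, so $i=u(d)$ forms a block by
itself. The next block contains $j=u(d+1)$. If $B$ is the union of these two
blocks, then
\[
[u,D]=[\cdots|\{i\}|B\setminus\{i\}|\cdots],\qquad
[us_d,D]=[\cdots|\{j\}|B\setminus\{j\}|\cdots].
\]
These are the terms with $|A|=1$ on the two sides of~\eqref{eq:relation}. In
every other term, the mark $d$ is replaced by $d-1+|A|>d$ and the remaining
marks are unchanged, so that term lies in $F_{\|D\|+1}$.
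\end{proof}

\begin{lemma}\label{lem:count}
We have $\sum_{D\subset[n-1]}|\Sn/W_{e(D)}|=n!$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $f_n=\sum_{D\subset[n-1]}1/|W_{e(D)}|$
equals~$1$. The sets with $e(D)=\emptyset$ are the $n$ sets $[l]$ with
$0\le l\le n-1$. For $2\le b\le n-1$, the sets with $\min e(D)=b$ are
\[
D=[l]\cup\{b\}\cup(b+D'),\qquad 0\le l\le b-2,\quad D'\subset[n-b-1].
\]
For these, $e(D)=\{b\}\cup(b+e(D'))$, so
$W_{e(D)}\cong\mathfrak S_b\times W_{e(D')}$ with
$W_{e(D')}\subset\mathfrak S_{n-b}$. Hence $f_1=1$, and for $n\ge2$,
\[
f_n=\frac{n}{n!}+\sum_{b=2}^{n-1}\frac{b-1}{b!}\,f_{n-b}
=\frac1{(n-1)!}+\sum_{b=2}^{n-1}\Bigl(\frac1{(b-1)!}-\frac1{b!}\Bigr)=1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $M$ be the span of the classes $\langle u,D\rangle$, and put
$N_D=|W_{e(D)}/W_D|$. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:triangular}
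\langle u,D\rangle\equiv N_D\,[u,D]\pmod{F_{\|D\|+1}}
\end{equation}
for all $u$ and $D$. Since $N_D\ne0$, it follows that $F_m\subset M+F_{m+1}$ for
every $m$, and so $M=F_0=H^*(\Hn)$. By Lemma~\ref{lem:count}, this spanning
family has $n!=\dim H^*(\Hn)$ members. It is therefore a basis.
\end{proof}

\begin{example}
Let $w=4231$, so that $D(w)=\{1,3\}$ and $e(D(w))=\{3\}$.
Relation~\eqref{eq:relation} for $B=\{2,3,4\}$ gives
\begin{align*}
[3|24|1]&=[4|23|1]+[24|3|1]-[23|4|1],\\
[2|34|1]&=[4|23|1]+[34|2|1]-[23|4|1].
\end{align*}
Thus $\hats_w=[4|23|1]+[3|24|1]+[2|34|1]$ is congruent to $3\,[4|23|1]$ modulo
face classes with marks $\{2,3\}$. The sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ have
erasures $\emptyset$, $\{3\}$, $\{2\}$, so
$H^4(\mathcal H_4)\cong M^{(4)}\oplus M^{(3,1)}\oplus M^{(2,2)}$, of dimension
$1+4+6=11$.
\end{example}

\begin{remark}\label{rmk:integral}
The proof also determines the fields over which Theorem~\ref{thm:basis} holds.
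By Proposition~\ref{prop:BB}, $H^*(\Hn;\Z)$ is free on the $\sigma_w$. So
\eqref{eq:relation} holds integrally, and Lemma~\ref{lem:key} holds with
$\Z$-spans. Choose one $u$ in each coset of each $W_{e(D)}$. The resulting $n!$
classes $[u,D]$ span $H^*(\Hn;\Z)$, and hence form a $\Z$-basis.
By~\eqref{eq:triangular}, the matrix of the symmetrized classes in this basis is
triangular, with diagonal entries $N_D$. These divide $n!$, and
$N_{[n-1]}=n!$. Consequently, for a field $K$, the symmetrized classes form a
basis of $H^*(\Hn;K)$ if and only if $n!\ne0$ in $K$.
\end{remark}

\end{document}
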